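\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

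\title[Unbounded $p$-torsion in Tate-Shafarevich groups]
{A short proof that $p$-torsion in Tate-Shafarevich groups is unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flynn and Shnidman proved that, for each prime $p$, the group $\Sha(A)[p]$ is
unbounded as $A$ ranges over absolutely simple abelian varieties over $\Q$.
We give a short proof which treats all primes together. For $p \neq 3$, it is
enough to take a $\mu_p$-cover of the Jacobian of $y^p = x(x+1)(x-a)$, where
$a$ is any member of a suitable arithmetic progression.
\end{abstract}

\maketitle

\section{Introduction}

A variety over $\Q$ may have points over every completion of $\Q$ and still
have no rational point. It is then said to {\it violate the Hasse principle}.
The best known example is Selmer's curve $3x^3+4y^3+5z^3=0$, which is a torsor
for an elliptic curve. For an abelian variety $A/\Q$ of any dimension, the
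$A$-torsors with this property are the non-zero elements of the
Tate-Shafarevich group $\Sha(A)$.

Elements of large prime order in these groups are hard to exhibit, especially
if one excludes Weil restrictions by asking that $A$ be absolutely simple.
Shnidman and Weiss \cite{SW} showed that every prime $p$ does occur as such an
order. Flynn and Shnidman \cite{FS} then showed, using explicit torsors, that
$\Sha(A)[p]$ can be as large as one likes. The aim of this note is to give a
simpler proof of their theorem.

\subsection{Results}
We begin with the torsors. Their equations have the same shape as those in
\cite{FS}, but the hypotheses are different and are easier to arrange.

\begin{theorem}\label{thm:torsor}
Let $p \neq 3$ be a prime and let $a \neq 0,-1$ be an integer. Let $r$ be a
positive integer such that
\begin{enumerate}
\item $r$ is a $p$-th power in $\Q_p$,
\item $p \nmid \ord_q(a+1)$ for every prime $q$ dividing $r$,
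\item $r$ is not a $p$-th power modulo $\ell$, for some prime
$\ell \equiv 1 \pmod{2p}$ with $p \nmid \ord_\ell(a)$.
\end{enumerate}
Put $g = p-1$, and for $s \in \Q^*$ define $\tilde X_s \subset \A_\Q^{2g+1}$ by
\[ y_i^p = x_i(x_i+1)(x_i-a) \quad (1 \leq i \leq g), \qquad
   s z^p = \prod_{i=1}^g x_i(x_i+1). \]
Then the quotient $\tilde X_1/S_g$ is birational to an abelian variety $A/\Q$,
and $\tilde X_r/S_g$ is birational to an $A$-torsor which represents an element
of order $p$ in $\Sha(A)$.
\end{theorem}

\begin{example}
Take $p = 29$, $r = 41$, $\ell = 59$ and $a = -944 = -16 \cdot 59$. Condition
(1) holds because $41^2 \equiv -1 \pmod{29^2}$, condition (2) because
$a+1 = -23 \cdot 41$, and condition (3) because the only $29$-th powers in
$\FF_{59}^*$ are $\pm 1$. So the equations
\[ y_i^{29} = x_i(x_i+1)(x_i+944) \quad (1 \leq i \leq 28), \qquad
   41 z^{29} = \prod_{i=1}^{28} x_i(x_i+1) \]
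describe an element of order $29$ in a Tate-Shafarevich group.
\end{example}

The same construction, with $x+1$ replaced by a quintic when $p=3$, gives the
main theorem.

\begin{theorem}[{\cite[Thm.\ 1.5 and Cor.\ 1.6]{FS}}]\label{thm:main}
Let $p$ be a prime and $k$ a positive integer. Then $\#\Sha(A)[p] \geq p^k$ for
some absolutely simple abelian variety $A/\Q$. If $p \neq 3$, we can take
$\dim A = p-1$.
\end{theorem}

The assertion about the dimension appears in \cite{FS} for $p \geq 7$.

\subsection{Previous work}
For elliptic curves over $\Q$, unboundedness of $\Sha[p]$ is due to Cassels
\cite{Cassels} for $p=3$, to B\"olling \cite{Bolling} and Kramer \cite{Kramer}
for $p=2$, and to Fisher \cite{Fisher} and Matsuno \cite{Matsuno} for
$p = 5,7,13$. Kloosterman \cite{Kloosterman} treated every $p$ by enlarging the
ground field. Recent results on quadratic twists include \cite{KY}, for $p=2$,
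and \cite{BC}, over function fields.

The proof in \cite{FS} assumes $p>5$ and quotes \cite{Bolling, Cassels, Fisher}
for the other primes. It twists a fixed curve by a product of primes which are
$p$-th powers modulo one another, and these primes are found inductively with
the Chebotarev density theorem. The local descent images at these primes are
determined using a formula involving Tamagawa numbers, and are linked to each
other through an auxiliary prime. Absolute simplicity is deduced from Masser's
specialization theorem \cite{Masser} and the simplicity of the Jacobian of
$y^p = x^3-1$ \cite{Hazama}.

\subsection{Approach}
We take from \cite{FS} the family of curves, the use of a descent map which is
the product of two others, and the idea of comparing with $y^p = x^3-1$. The
main change is that we do not twist. On the Jacobian of $y^p = x(x+1)(x-a)$,
the descent maps given by $x$ and $x+1$ take values supported on the primes
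dividing $a$ and $a+1$ respectively. These two integers are coprime, so a
rational point at which the product of the maps is $r$ must give the values
$\pm 1$ and $\pm r$. One Hilbert symbol at $\ell$ rules this out.

This argument never needs the size of a local image, and it is unaffected by
any further prime factors of $a(a+1)$. We can therefore choose $a$ by the
Chinese remainder theorem. One more congruence on $a$ forces absolute
simplicity, so no specialization theorem is needed.

The idea of prescribing residue symbols between the prime factors of two
coprime integers goes back at least to Kramer \cite{Kramer}, who used $m$ and
$16m+1$; see also \cite{Fisher}. Our construction can be seen as a version of
Kramer's for arbitrary $p$. The study of simplicity through Jacobi sums is also
classical; see \cite{Honda} for the hyperelliptic case.

Besides generalities on Jacobians and Galois cohomology, we use four textbook
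results: Dirichlet's theorem, the Weil bound for curves, the basic properties
of the tame Hilbert symbol, and the formula for the zeta function of a diagonal
curve.

\subsection{Outline of proof}
Section \ref{sec:descent} recalls the descent maps. Section \ref{sec:curves}
proves Theorem \ref{thm:torsor}, in a form that allows $p=3$. Section
\ref{sec:main} deals with simplicity and chooses the parameters. The appendix,
which is not needed for Theorem \ref{thm:main}, shows that Section
\ref{sec:descent} also gives quick access to the original torsors of \cite{FS}.

\section{$\mu_p$-covers and $\mu_p$-descent}\label{sec:descent}

The material in this section is standard (compare \cite{Schaefer}), but we
include proofs.

Let $f \in \Z[x]$ be monic and squarefree, of degree $n \geq 3$ prime to $p$.
The smooth projective curve $C \colon y^p = f(x)$ has genus $g = (p-1)(n-1)/2$
and a single point $\infty$ at infinity, which is rational. Let $J$ be its
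Jacobian. If $F \supset \Q$ is a field, each element of $J(F)$ is represented
by an $F$-rational divisor of degree $0$, which can be moved away from any
given finite set of points. Hence $J(F)$ is generated by the classes
\begin{equation}\label{eq:gens}
\Tr_{L/F}[P-\infty], \qquad [L:F] < \infty, \quad P = (x,y) \in C(L),
\quad y \neq 0.
\end{equation}

Let $\varphi \in \Z[x]$ be a monic factor of $f$ other than $1$ and $f$. Its
divisor on $C$ has the form $pD_\varphi$. By Kummer theory, $\varphi$ is not a
$p$-th power in $\overline{\Q}(C)$, so $D_\varphi$ has order $p$ in $J(\Q)$.
Let $\psi \colon A_\varphi \to J$ be the isogeny dual to
$J \to J/\langle D_\varphi \rangle$. Its kernel is isomorphic to $\mu_p$, so
there is a connecting homomorphism
\[ \partial_\varphi \colon J(F) \to H^1(F,\mu_p) = F^*/F^{*p}, \]
which sends a point to the class of the fiber of $\psi$ above it.

\begin{lemma}\label{lem:formula}
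The isomorphism $\ker\psi \simeq \mu_p$ can be chosen so that
\[ \partial_\varphi\bigl(\Tr_{L/F}[P-\infty]\bigr) = \Nm_{L/F}\varphi(x) \]
for all finite extensions $L/F$ and all $P = (x,y) \in C(L)$ with
$\varphi(x) \neq 0$.
\end{lemma}

\begin{proof}
The $\mu_p$-cover $\psi$ is obtained by taking a $p$-th root of a
trivialization of $\LL^{\otimes p}$, where $\LL$ generates the kernel of
$\psi^* \colon \Pic^0(J) \to \Pic^0(A_\varphi)$ \cite[\S\S 7, 15]{Mumford}.
Pullback along $P \mapsto [P-\infty]$ identifies this kernel with
$\langle D_\varphi \rangle$ \cite[\S 6]{Milne}. So, for a suitable isomorphism
$\ker\psi \simeq \mu_p$, the pullback of $\psi$ to $C$ is the \'etale cover
$z^p = c\varphi(x)$, for some $c \in \Q^*$.

The origin of $A_\varphi$ gives a rational point above $\infty$, so $c\varphi$
is a $p$-th power in the completion $\Q(\!(t)\!)$ of $\Q(C)$ at $\infty$. In
this field, a monic polynomial in $x$ of degree $d$ is $x^d$ times a $p$-th
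power. Since $f = y^p$ and $p \nmid n$, it follows that $x$ and $\varphi$ are
$p$-th powers there. Thus we may take $c = 1$, which proves the formula for
$L=F$. The general case follows because connecting maps commute with
corestriction.
\end{proof}

We always make this choice. For $r \in \Q^*$, let $X_r \to J$ be the twist of
$\psi$ by $r$, normalized so that its fiber above $R \in J(F)$ has class
$\partial_\varphi(R)/r$. Then
\begin{equation}\label{eq:points}
X_r(F) \neq \emptyset \iff r \in \partial_\varphi(J(F)).
\end{equation}
The variety $X_r$ is an $A_\varphi$-torsor, and $r \mapsto [X_r]$ is, up to
sign, the natural homomorphism $H^1(\Q,\mu_p) \to H^1(\Q,A_\varphi)$. Recall
that $J$ is birational to $C^g/S_g$. Applying Lemma \ref{lem:formula} to the
generic point of $J$, we see that $X_r$ is birational to the quotient by $S_g$
of the variety
\begin{equation}\label{eq:model}
y_i^p = f(x_i) \quad (1 \leq i \leq g), \qquad
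r z^p = \prod_{i=1}^g \varphi(x_i).
\end{equation}

The next lemma supplies local points. It does not assume good reduction.

\begin{lemma}\label{lem:units}
Let $q \neq p$ be a prime such that $f$ and $\varphi$ are independent in
$\overline{\FF}_q(x)^*$ modulo $p$-th powers. Then $\partial_\varphi(J(\Q_q))$
contains the class of every $u \in \Z_q^*$.
\end{lemma}

\begin{proof}
The equations $y^p = f(x)$ and $uz^p = \varphi(x)$, with $f(x)$ inverted,
define a smooth curve over $\Z_q$. Its special fiber is geometrically
irreducible by Kummer theory. By the Weil bound, it therefore has a point over
$\FF_{q^d}$ for all large $d$. Take $d \equiv 1 \pmod p$, and lift such a point
to the unramified extension $L/\Q_q$ of degree $d$. Then
$\Nm_{L/\Q_q}\varphi(x) = u^d \Nm_{L/\Q_q}(z)^p$ is $u$ times a $p$-th power,
and we conclude by Lemma \ref{lem:formula}.
\end{proof}

\section{Jacobians of the curves $y^p = x(x-a)h(x)$}\label{sec:curves}

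Let $h \in \Z[x]$ be monic of degree $m$, with
\[ h(0) = 1 \quad \text{and} \quad p \nmid m(m+2). \]
The case $h = x+1$ is all that we need unless $p=3$. Let $a$ be an integer for
which $f = x(x-a)h(x)$ is squarefree, and note that $a$ and $h(a)$ are coprime.
We write $A$, $\partial$ and $X_r$ for the objects attached in Section
\ref{sec:descent} to $\varphi = xh(x)$. By \eqref{eq:gens} and Lemma
\ref{lem:formula}, we have $\partial = \partial_x \cdot \partial_h$.

\begin{lemma}\label{lem:valuation}
Let $q$ be any prime and let $R \in J(\Q_q)$. If $q \nmid a$, then $p$ divides
$\ord_q \partial_x(R)$. If $q \mid a$, then $p$ divides $\ord_q \partial_h(R)$.
\end{lemma}

\begin{proof}
We may assume that $R$ is one of the generators \eqref{eq:gens}. Let $w$ be the
normalized valuation of $L$. It is enough to show that $p \mid w(x)$ if
$q \nmid a$, and that $p \mid w(h(x))$ if $q \mid a$.

If $w(x) < 0$, then $(m+2)w(x) = p\,w(y)$, so $p$ divides both $w(x)$ and
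$w(h(x)) = m\,w(x)$. If $w(x) \geq 0$, then $x$, $x-a$ and $h(x)$ are integral
with product $y^p$, so any one of them which is coprime to the other two has
valuation divisible by $p$. Since $h(0)=1$, this applies to $x$ when
$q \nmid a$, and to $h(x)$ when $q \mid a$.
\end{proof}

Let $\ell \equiv 1 \pmod{2p}$ be a prime and let $L/\Q_\ell$ be a finite
extension. Then $\mu_p \subset L$, and $-1$ and all principal units are $p$-th
powers in $L$. We use the following properties of the Hilbert symbol
$(\ ,\ )_L \colon L^* \times L^* \to \mu_p$ \cite[Ch.\ XIV]{Serre}. It is
bimultiplicative, and it satisfies $(u,1-u)_L = 1$ and $(u,u)_L = (u,-1)_L = 1$.
We have $(u,a)_L = (\Nm_{L/\Q_\ell}u, a)_{\Q_\ell}$. Finally, if
$u \in \Z_\ell^*$ and $p \nmid \ord_\ell(a)$, then $(u,a)_{\Q_\ell} = 1$ exactly
when $u$ is a $p$-th power modulo $\ell$.

\begin{lemma}\label{lem:symbol}
Let $\ell \equiv 1 \pmod{2p}$ be a prime dividing $a$. Then
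$\bigl(\partial_x(R)\partial(R), a\bigr)_{\Q_\ell} = 1$ for all
$R \in J(\Q_\ell)$.
\end{lemma}

\begin{proof}
Again we may take $R$ as in \eqref{eq:gens}, and then we must show that
$(x^2h(x),a)_L = 1$. If $w(x) \leq 0$, then $1-a/x$ is a principal unit, so
$x^2h(x) = y^p/(1-a/x)$ is a $p$-th power. If $w(x) > 0$, then $h(x)$ is a
principal unit, so $h(x)$ and $x(x-a)$ are $p$-th powers. Hence $1-x/a$ is
$(xa)^{-1}$ times a $p$-th power, and
\[ 1 = (x/a,\, 1-x/a)_L^{-1} = (x/a,\, xa)_L = (x,a)_L^2 = (x^2h(x),a)_L.
\qedhere \]
\end{proof}

\begin{proposition}\label{prop:hasse}
Let $r$ be a positive integer which is a $p$-th power in $\Q_p$, and suppose
that $p \nmid \ord_q h(a)$ for every prime $q \mid r$. Then:
\begin{enumerate}
\item $[X_r] \in \Sha(A)[p]$.
\item If $[X_r] = 0$, then $r$ is a $p$-th power modulo every prime
$\ell \equiv 1 \pmod{2p}$ such that $p \nmid \ord_\ell(a)$.
\end{enumerate}
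\end{proposition}

\begin{proof}
Every prime factor of $r$ divides $h(a)$, so $r$ is coprime to $a$.

(1) We apply \eqref{eq:points}. In $\R$ and in $\Q_p$, the class of $r$ is
trivial. Let $q \neq p$ be a prime. Over $\overline{\FF}_q$, the polynomial
$xh(x)$ has two distinct roots of multiplicity prime to $p$: one is $0$, and
$h$ provides another because $p \nmid m$. As $x-a$ has only one root, $xh(x)$
and $x-a$ are independent modulo $p$-th powers, and hence so are $xh(x)$ and
$f$. By Lemma \ref{lem:units}, the group $\partial(J(\Q_q))$ contains all
units. This suffices if $q \nmid r$. If $q \mid r$, the group also contains
$\partial([(a,0)-\infty]) = ah(a)$, whose valuation is prime to $p$, and so it
is all of $\Q_q^*/\Q_q^{*p}$.

(2) Suppose that $r = \partial(R)$ with $R \in J(\Q)$. By Lemma
\ref{lem:valuation}, the class $\partial_x(R) = r/\partial_h(R)$ has valuation
divisible by $p$ at every prime: use the left side at primes not dividing $a$,
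and the right side at primes dividing $a$. Thus $\partial_x(R) = \pm 1$. Lemma
\ref{lem:symbol} now gives $(r,a)_{\Q_\ell} = 1$, so $r$ is a $p$-th power
modulo $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsor}]
Apply Proposition \ref{prop:hasse} with $h = x+1$, and use the model
\eqref{eq:model}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first show that absolute simplicity follows from a single congruence. The
set $\Phi$ below is the CM type of the Catalan curve studied in \cite{Hazama},
and the last step of the proof checks directly that it is primitive.

\begin{lemma}\label{lem:simple}
Let $n \neq p$ be an odd prime and let $\lambda \equiv 1 \pmod{pn}$ be a prime.
If $f \equiv (x+c)^n - c^n \pmod{\lambda}$ for some $c \in \FF_\lambda^*$, then
$J$ is absolutely simple.
\end{lemma}

\begin{proof}
Write $\{p,n\} = \{M,N\}$ with $M<N$. The curve $C$ has good reduction at
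$\lambda$, and its reduction is geometrically isomorphic to
$C_0 \colon x^N + y^M = 1$. An isogeny decomposition of $J$ over
$\overline{\Q}$ would reduce to one of the Jacobian $J_0$ of $C_0$. So it is
enough to show that $J_0$ is simple over $\FF_{\lambda^d}$ for every
$d \geq 1$.

Fix a prime $\mathfrak{l}$ of $K = \Q(\mu_{MN})$ above $\lambda$. Let $\chi$
and $\rho$ be the characters of $\FF_\lambda^*$, of orders $N$ and $M$, which
reduce modulo $\mathfrak{l}$ to $t^{(\lambda-1)/N}$ and $t^{(\lambda-1)/M}$. By
\cite{Weil}, the $2g$ eigenvalues of Frobenius on $J_0/\FF_\lambda$ are
\[ \alpha_{i,j} = -\sum_{t \neq 0,1} \chi^i(t)\rho^j(1-t), \qquad
   0<i<N, \quad 0<j<M. \]
These are the images of $\alpha = \alpha_{1,1}$ under the elements $(i,j)$ of
$\Gal(K/\Q) = \FF_N^* \times \FF_M^*$. We will show that $\alpha^d$ has trivial
stabilizer in this group. The characteristic polynomial of Frobenius over
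$\FF_{\lambda^d}$ is then irreducible, and the lemma follows.

Put $b = i(\lambda-1)/N$ and $b' = j(\lambda-1)/M$. For $0<\nu<2(\lambda-1)$,
the sum $\sum_{t \in \FF_\lambda} t^\nu$ is $-1$ if $\nu = \lambda-1$ and is
$0$ otherwise. So $\alpha_{i,j}$ is congruent modulo $\mathfrak{l}$ to the
coefficient of $t^{\lambda-1}$ in $t^b(1-t)^{b'}$. This coefficient is
$\pm\binom{b'}{\lambda-1-b}$, which vanishes in $\FF_\lambda$ exactly when
$b+b'<\lambda-1$. Therefore
\[ \Phi := \{(i,j) : \alpha_{i,j} \in \mathfrak{l}\}
        = \{(i,j) : i/N + j/M < 1\}. \]

If $(s,s')$ fixes $\alpha^d$, then multiplication by $(s,s')$ preserves $\Phi$.
The $j$-th row of $\Phi$ consists of $i = 1, \ldots, \lfloor N(M-j)/M \rfloor$.
Since $N>M$, the rows have distinct lengths, so $s'=1$. Then multiplication by
$s$ permutes the last row $\{1,\ldots,e\}$, where $e = \lfloor N/M \rfloor$,
and hence fixes its sum $e(e+1)/2$ in $\FF_N$. This sum is non-zero because
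$1 \leq e \leq N-2$, so $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p \neq 3$, let $m=1$ and let $\lambda$ be any prime congruent to $1$ modulo
$3p$. If $p=3$, let $m=5$ and $\lambda = 43$. In both cases $n = m+2$ is prime,
$p \nmid mn$, $\lambda \equiv 1 \pmod{pn}$, and $m$ is coprime to $\lambda-1$.
Choose $\zeta \in \FF_\lambda^*$ of order $n$, and $c \in \FF_\lambda^*$ with
$nc^m = 1-\zeta$. With $a_0 = c(\zeta-1)$, we can factor
\[ (x+c)^n - c^n = x(x-a_0)h_0(x) \quad \text{in } \FF_\lambda[x]. \]
Comparing coefficients of $x$ gives $h_0(0) = 1$.

Pick distinct primes $\ell_1,\ldots,\ell_k > \lambda$, all congruent to $1$
modulo $2p$. By Dirichlet's theorem, there are primes
$q_1,\ldots,q_k > \lambda$ such that $q_i$ is a primitive root modulo $\ell_i$,
and is congruent to $1$ modulo $p^3$ and modulo $\ell_j$ for all $j \neq i$.
These $2k$ primes are distinct. Put $\Lambda = \prod \ell_i$ and
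$Q = \prod q_i$. By the Chinese remainder theorem, there is an integer $a$ with
\[ a \equiv a_0 \pmod{\lambda}, \qquad a \equiv \Lambda \pmod{\Lambda^2},
   \qquad a \equiv Q-1 \pmod{Q^2}, \]
and a monic $h \in \Z[x]$ of degree $m$ with $h(0)=1$ and
\[ h \equiv h_0 \pmod{\lambda}, \qquad h \equiv x^m+1 \pmod{Q^2}. \]
(If $p \neq 3$, this just says that $h = x+1$.) The polynomial $f = x(x-a)h(x)$
is squarefree, since it is so modulo $\lambda$. Let $A$ be the abelian variety
of Section \ref{sec:curves}. It is isogenous to $J$, so it is absolutely simple
by Lemma \ref{lem:simple}, and it has dimension $p-1$ if $p \neq 3$.

Since $m$ is odd, we have $h(a) \equiv mQ \pmod{Q^2}$. Thus
$\ord_{q_i} h(a) = 1$ and $\ord_{\ell_i}(a) = 1$ for all $i$. Moreover each
$q_i$ is a $p$-th power in $\Q_p$. By Proposition \ref{prop:hasse}(1), the map
$r \mapsto [X_r]$ is a homomorphism from the subgroup
$\langle q_1,\ldots,q_k \rangle \simeq (\Z/p\Z)^k$ of $\Q^*/\Q^{*p}$ to
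$\Sha(A)[p]$. Suppose $r = \prod q_i^{e_i}$, with $0 \leq e_i < p$, lies in its
kernel. By Proposition \ref{prop:hasse}(2), $r$ is a $p$-th power modulo each
$\ell_i$. But $r \equiv q_i^{e_i} \pmod{\ell_i}$ and $q_i$ is a primitive root,
so $e_i = 0$. The homomorphism is therefore injective.
\end{proof}

\section*{Appendix: The torsors of Flynn and Shnidman}

For completeness, we also prove the explicit theorem from which Theorem
\ref{thm:main} is deduced in \cite{FS}. The strategy here is that of Flynn and
Shnidman. We replace their computation with Tamagawa numbers by an inspection
of the generators \eqref{eq:gens}, and we condense their comparison of
different primes into a determinant.

\begin{theoremA}[{\cite[Thm.\ 1.1]{FS}}]
Let $p>5$ be prime and let $u,v$ be integers prime to $3$. Let
$N = p_1 \cdots p_t$ be a product of distinct primes not dividing $3puv(u-3v)$,
and let $S$ be the set of prime factors of $3puv(u-3v)N$. Suppose, for each
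$i$, that $p_i \in \Q_q^{*p}$ for all $q \in S \setminus \{p_i\}$, that
$q \in \Q_{p_i}^{*p}$ for all $q \in S \setminus \{3,p_i\}$, and that
$3 \notin \Q_{p_i}^{*p}$. Take
\[ f = x(x-3uN)(x-9vN), \qquad \varphi = x(x-3uN). \]
If $r \mid N$ and $1<r<N$, then the torsor $X_r$, with model \eqref{eq:model},
represents an element of order $p$ in $\Sha(A_\varphi)$.
\end{theoremA}

\begin{proof}
Put $(e_0,e_1,e_2) = (0,3uN,9vN)$ and $T_j = [(e_j,0)-\infty]$, so that
$T_0+T_1+T_2 = 0$. Let $\delta = (\partial_{x-e_0},\partial_{x-e_1})$. Lemma
\ref{lem:formula} and the relation $\prod_j \partial_{x-e_j} = 1$ show that,
over $\Q_{p_i}$,
\[ \delta(T_0) = (3^{-3}p_i^{-2},\, 3p_i), \qquad
   \delta(T_1) = (3p_i,\, 3^{-2}p_i^{-2}). \]
In particular $p_i = \partial_\varphi(T_0-2T_1)$ over $\Q_{p_i}$. At the other
primes of $S$ and at the real place, $p_i$ is a $p$-th power, and outside $S$
Lemma \ref{lem:units} applies. So $\Sha(A_\varphi)[p]$ contains each
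$[X_{p_i}]$, and hence $[X_r]$.

We claim that $\delta(T_0)$ and $\delta(T_1)$ generate $\delta(J(\Q_{p_i}))$.
Consider a generator \eqref{eq:gens}, and let $w$ be the normalized valuation
of $L$. The differences of the $e_j$ all have valuation $w(p_i)$. There are
three cases.
\begin{itemize}
\item Some $x-e_j$ has valuation greater than $w(p_i)$. Then the other two
factors of $f$ agree with their values at $e_j$ up to principal units, so
$\delta([P-\infty]) = \delta(T_j)$ over $L$. Its norm is a power of
$\delta(T_j)$.
\item Some $x-e_j$ has valuation less than $w(p_i)$. Then the three factors
agree up to principal units and have product $y^p$, so each is a $p$-th power.
\item Each $x-e_j$ is $p_i$ times a unit. Then $3w(p_i) = p\,w(y)$, so $p$
divides the ramification index of $L$, and the norms of $p_i$ and of all units
are $p$-th powers.
\end{itemize}
This proves the claim.

Now let $R \in J(\Q)$ and $\delta(R) = (r_0,r_1)$. The $e_j$ are distinct
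modulo every prime outside $S$, so the argument of Lemma \ref{lem:valuation}
lets us take $r_0$ and $r_1$ to be $S$-units. Over $\Q_{p_i}$, write
$\delta(R) = \delta(b_iT_0 + c_iT_1)$. Since $3$ and $p_i$ are independent in
$\Q_{p_i}^*/\Q_{p_i}^{*p}$, while $-1$ and the other primes of $S$ are trivial
there, we obtain
\[ \ord_3 r_0 \equiv -3b_i + c_i, \qquad \ord_3 r_1 \equiv b_i - 2c_i, \qquad
   \ord_{p_i}(r_0r_1) \equiv -b_i-c_i \pmod p. \]
The first two congruences have determinant $5$, so $(b_i,c_i)$ modulo $p$ does
not depend on $i$. Hence $\partial_\varphi(R) = r_0r_1$ has the same valuation
modulo $p$ at every $p_i$, and it cannot equal $r$. By \eqref{eq:points}, we
have $[X_r] \neq 0$.
\end{proof}

\end{document}
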